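\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hatF}{\widehat{F}}
\newcommand{\hatP}{\widehat{P}}
\newcommand{\hatR}{\widehat{R}}
\newcommand{\bdry}{\partial}
\newcommand{\nbhd}{\mathcal{N}}
\newcommand{\bn}{\mathfrak{b}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Bridge number and twisting along an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Gordon and Luecke bounded from below the bridge number of a knot twisted $n$ times along an annulus, in terms of $n$, the genus of the Heegaard splitting, and a catching surface. We give a short proof of their theorem, with a better constant. It consists of one sweep through one slab of a thin position, followed by one pigeonhole count. We also show that a clause about meridians in the original statement, read literally, can fail for a Hopf band and holds for every other annulus.
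\end{abstract}
\subjclass[2020]{Primary 57K10, 57K30}

\maketitle

\section{Introduction}

Twisting a knot $K$ along an annulus $\hatR$ in a $3$--manifold gives a sequence of knots $K^n$. Their bridge numbers with respect to a Heegaard surface stay bounded when $\hatR$ lies in that surface. Baker, Gordon and Luecke \cite{bgl} found conditions under which the bridge numbers grow linearly instead. They applied this to integral Dehn surgery, and it has since been used in \cite{bbl,btz,pz}. The purpose of this paper is to give a simpler proof. We begin with their definitions.

\begin{defn}\label{def:setup}
Let $\hatR$ be an oriented annulus in the interior of a compact, connected, oriented $3$--manifold $M$, with boundary $L=L_1\cup L_2$. Let $K$ be a knot that misses $L$ and is transverse to $\hatR$. Put $X=M-\nbhd(K\cup L)$ and $R=\hatR-\nbhd(L)$, and write $T_K,T_1,T_2$ for the tori of $\bdry X$ around $K,L_1,L_2$. On $T_i$ we have the meridian $\mu_i$ and the longitude $\lambda_i=R\cap T_i$, oriented by means of $L_i$. Let $h_n$ be the $n$--fold Dehn twist of $M-\nbhd(L)$ along $R$. It fixes $\lambda_1$ and $\lambda_2$, and
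\[
h_n(\mu_1)=\mu_1+n\lambda_1,\qquad h_n(\mu_2)=\mu_2-n\lambda_2 .
\]
Set $K^n=h_n(K)$.

An oriented, properly embedded surface $Q\subset X$ \emph{catches} $(\hatR,K)$ if
\begin{itemize}
\item either $Q$ is a single annulus, or each component of $Q$ has boundary and has negative Euler characteristic; and
\item for $i=1,2$, the curves $\bdry Q\cap T_i$ are non-empty, coherently oriented, and of a slope $p_i\mu_i+q_i\lambda_i$ other than $\lambda_i$.
\end{itemize}
Let $\Delta_K$ be the distance from the slope of $\bdry Q\cap T_K$ to the meridian of $K$, with $\Delta_K=0$ if $Q$ misses $T_K$.
\end{defn}

Write $\bn_{\hatF}$ for bridge number with respect to a Heegaard surface $\hatF$. In section~\ref{sec:bound} we prove the following.

\begin{thm}\label{thm:main}
Suppose that $Q$ catches $(\hatR,K)$. Let $\hatF$ be a Heegaard surface of $M$ of genus $g$, let $n$ be an integer, and put $b=\bn_{\hatF}(K^n)$. Then at least one of the following holds.
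\begin{itemize}
\item[(1).] $\hatR$ is isotopic into $\hatF$.
\item[(2).] $X$ contains an essential annulus joining $T_1$ to $T_2$ whose slope on each $T_i$ is neither that of $\bdry Q$ nor the meridian $h_n^{-1}(\mu_i)$ of the twisted link.
\item[(3).] We have
\begin{equation}\label{eq:new}
\min(|q_1+np_1|,|q_2-np_2|)\le 2\max(-6\chi(Q),1)\,\max(b\Delta_K,\;b+2g+2),
\end{equation}
and consequently
\begin{equation}\label{eq:old}
\bn_{\hatF}(K^n)\ge\frac{\min(|q_1+np_1|,|q_2-np_2|)/\max(-36\chi(Q),6)-2g+1}{2\max(\Delta_K,1)} .
\end{equation}
\end{itemize}
\end{thm}

Inequality \eqref{eq:old} is the bound of \cite[Theorem~1.2]{bgl}. Inequality \eqref{eq:new} multiplies its rate of growth by six.

Conclusion (2) calls for a comment. The argument of \cite{bgl} finds its annulus in the exterior of $K^n\cup L$, so the meridian that it excludes is $h_n^{-1}(\mu_i)$, as above. The statement in \cite{bgl}, however, names the meridian $\mu_i$ of the untwisted link. (We quote the arXiv version of March 2013 throughout, and have not compared the wording of the journal version.) Read in that way the statement is false, though only just. Call $\hatR$ a \emph{Hopf band} if it lies in a ball in which its boundary is a Hopf link. In section~\ref{sec:meridian} we prove the literal statement in all other cases.

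\begin{thm}\label{thm:literal}
Let $Q$ and $\hatF$ be as above, and suppose that $\hatR$ is not a Hopf band. Then $\hatR$ is isotopic into $\hatF$; or $X$ contains an essential annulus joining $T_1$ to $T_2$ whose slope on each $T_i$ is neither that of $\bdry Q$ nor $\mu_i$; or \eqref{eq:new} and \eqref{eq:old} hold for every $n$. For a Hopf band in $S^3$ this can fail, even with \eqref{eq:old} alone as the last alternative.
\end{thm}

The corollaries in \cite{bgl} do not use the clause about meridians and are unaffected.

\begin{remark}
The proof in \cite{bgl} thins the three-component link, passes if necessary to a second slab, and studies labels and valences in two graphs of intersection. The outcome is an annulus or a M\"obius band. The band may be pierced by $L$, so the graph argument is run again on the boundary of its neighborhood. A further lemma on annuli then excludes the band (see \cite[Lemmas~2.7, 2.8 and 2.14, and Claim~2.12]{bgl}). Three changes remove most of this work.
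\begin{itemize}
\item We leave $K$ in bridge position and thin only $L$. One slab suffices.
\item We keep all the punctures of the level surface and count all the arcs at once. Labels and valences are not needed, and the rectangles we find miss the link from the start. There is no second pass.
\item We direct the arcs before counting them. No M\"obius band can then occur, and homology shows that the resulting annulus is essential and joins $T_1$ to $T_2$.
\end{itemize}
The proof of Theorem~\ref{thm:main} quotes nothing beyond general position and the elementary topology of surfaces.
\end{remark}

\begin{remark}
The overall plan, thin position followed by a search for two arcs that are parallel in both surfaces, is that of \cite{bgl}. The sweep is Gabai's \cite[\S4]{gabai}, and our complexity is a variant of his width. Comparing the levels on the two sides of a saddle is familiar from \cite{rs}. Doubly parallel arcs go back to Gordon and Litherland \cite{gl}. Counts of the kind we use appear in work of Torisu \cite{torisu} and Rieck \cite{rieck}, and the closest to ours is \cite[Lemma~2.3]{btz}, which treats anannular link exteriors. Observation \eqref{eq:sign} below is a form of the parity rule of \cite{cgls}. Lemma~\ref{lem:separate} is \cite[Lemma~2.13]{bgl}, and Lemma~\ref{lem:hopf} begins with an argument from \cite[Lemma~2.14]{bgl}. Both are proved here.
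\end{remark}

\section{Bounding the Bridge Number}\label{sec:bound}

Until section~\ref{sec:proof} there is no twisting. We assume that $Q$ catches $(\hatR,K)$ and write
\[
b=\bn_{\hatF}(K),\qquad \Delta=\min(|q_1|,|q_2|),\qquad C=\max(-6\chi(Q),1).
\]

\subsection{Slopes and homology}
The distance between two slopes on a torus is their geometric intersection number. Thus $|q_i|$ is the distance from $\bdry Q$ to $\mu_i$.

\begin{lemma}\label{lem:inject}
The map $H_1(T_i)\to H_1(X)$ is injective for $i=1,2$.
\end{lemma}

\begin{proof}
A class in the kernel has algebraic intersection number zero with $Q$ and with $R\cap X$, hence with $\bdry Q\cap T_i$ and with $\lambda_i$. These two classes are linearly independent in $H_1(T_i)$.
\end{proof}

\subsection{Heegaard splittings and thin position}
The surface $\hatF$ splits $M$ into two compression bodies. Deleting their spines and $\bdry M$ leaves a product $\hatF\times\R$, whose second coordinate we call \emph{height}. The number $b\ge1$ is the least number of maxima of $K$ over all its Morse positions in this product.

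\begin{lemma}\label{lem:separate}
If a level surface separates $L_1$ from $L_2$, then $\hatR$ is isotopic into $\hatF$.
\end{lemma}

\begin{proof}
Make $\hatR$ transverse to the level. Some circle of intersection is a core of $\hatR$. Shrink $\hatR$ to a thin band around this circle and give it a quarter turn into the level.
\end{proof}

An arc in a surface is \emph{essential} if it does not cut off a disk.

\begin{lemma}\label{lem:level}
Suppose that $\Delta>0$ and that $\hatR$ is not isotopic into $\hatF$. After isotopies of $K\cup L$ and $Q$, there are a level surface $\hatP$ and a sublink $L'\subset L$ such that, with $P=\hatP\cap X$,
\begin{itemize}
\item[(a).] $\hatP$ meets $K$ in $2b$ points, $L'$ in $m\ge2$ points, and $L-L'$ in at most two points;
\item[(b).] $P$ is transverse to $Q$, and $\bdry P$ meets $\bdry Q$ minimally; and
\item[(c).] every arc of $P\cap Q$ with an end on $\bdry\nbhd(L')$ is essential in $Q$.
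\end{itemize}
\end{lemma}

\begin{proof}
\emph{Position of the link.} Consider the Morse positions of $K\cup L$, with distinct critical heights, in which $K$ has $b$ maxima. Choose one that minimizes
\[
w=\#\{(x,y): x \text{ is a minimum of } L,\ y \text{ is a maximum of } L,\ x \text{ is lower than } y\}.
\]
Pull the maxima of $K$ above $L$, and its minima below $L$, along monotone paths that miss the rest of the link. As the height increases, some minimum of $L$ is followed immediately by a maximum of $L$. Rescale so that these lie just below and just above $W=\hatF\times[0,1]$. The link crosses $W$ in monotone strands, $2b$ of which belong to $K$. Choose its neighborhood to meet the levels of $W$ in meridian disks, and put $P_t=X\cap(\hatF\times\{t\})$.

\emph{Position of $Q$.} Make $\bdry Q$ transverse to all the meridians of $T_1\cup T_2$. Do the same on $T_K$ if $\Delta_K>0$, and otherwise push $\bdry Q\cap T_K$ out of $W$.

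An \emph{upper disk} at level $t$ is a disk in $Q$ bounded by an arc $\beta$ of $Q\cap P_t$ and an arc $\alpha\subset T_1\cup T_2$ whose interior lies above $P_t$. \emph{Lower disks} are defined likewise. The interior of such a disk may meet $P_t$. Since the disk lies in $X$, it nevertheless guides an isotopy that carries the subarc of $L$ beside $\alpha$ onto $\beta$ and fixes the rest of the link.

The minimum just below $W$ has a small bridge disk. This meets $X$ in a half-disk, bounded by an arc in $P_0$ and an arc $\alpha\subset T_1\cup T_2$. Rotate $\bdry Q$ along the meridians until it contains $\alpha$, and swing a collar of $\alpha$ in $Q$ onto the half-disk. Do the same at the maximum just above $W$. There is now a lower disk at level $0$ and an upper disk at level $1$. Perturb the interior of $Q$ so that the height on $Q\cap W$ is Morse, with distinct critical values, none equal to $0$ or $1$. Every regular level of $W$ then satisfies (b).

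\emph{The sweep.} If an arc of $Q\cap P_t$ with an end on $T_i$ cuts off a disk from $Q$, then an outermost arc in that disk gives an upper or lower disk along $L_i$. So a regular level with neither kind of disk satisfies the lemma with $L'=L$. Assume that there is no such level, and let $\tau$ be the infimum of the regular levels in $[0,1]$ that have an upper disk.

\begin{claim}\label{clm:pair}
Let $s\le t$ be regular levels sufficiently close to $\tau$, with a lower disk $D_-$ at $s$ and an upper disk $D_+$ at $t$. Then both disks lie along the same component $L_j$. This component meets each level of $W$ twice, and it can be isotoped into level $s$ keeping the rest of the link fixed.
\end{claim}

\begin{proof}
Near level $\tau$ the height has at most one critical point on $Q$. Coorient $Q$ so that its positive side faces up at that point, if there is one. Then at each point of $Q$ near level $\tau$ some upward vector points to the positive side, and at points of $\bdry Q$ it can be taken tangent to $\bdry X$. A partition of unity gives an upward vector field near $P_\tau$, tangent to $\bdry X$ and transverse to $Q$. By compactness, in a thin enough slab about $P_\tau$ no flow line meets $Q$ twice. Take the flow lines and the strands of the link as the vertical direction in this slab. Then disjoint subsets of $Q$ in the slab have disjoint vertical projections.

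Write $\bdry D_\pm=\alpha_\pm\cup\beta_\pm$. We have $\beta_-\ne\beta_+$, because $Q$ has no disk component. Since $s\le t$, no end of $\beta_+$ lies on $\alpha_-$ and no end of $\beta_-$ lies on $\alpha_+$. Hence $D_-$ and $D_+$ are disjoint. Push $L$ across both disks, and slide $\beta_+$ vertically down to level $s$. As subarcs of $L$, the arcs $\beta_-$ and $\beta_+$ now meet at most in their ends.

If they share no end, move $\beta_+$ slightly down and $\beta_-$ slightly up, and round them off to a maximum and a minimum. If they share one end, tilt their union into a monotone arc. The two discarded subarcs of $L$ contained a minimum $x$ below $W$ and a maximum $y$ above $W$. In the first case we have raised $x$ and lowered $y$ past each other, and in the second we have deleted them. All other critical points of those subarcs are deleted, and $K$ has not moved. So $w$ has decreased, which is impossible. Therefore $\beta_-$ and $\beta_+$ share both ends. They form a component $L_j$, and the claim follows.
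\end{proof}

By the choice of $\tau$ there are levels $s\le t$ and disks $D_\pm$ as in the claim; take $s=0$ if $\tau=0$. Let $L_i$ be the component of $L$ other than $L_j$. It meets $W$, since otherwise we could move $L_j$ into level $s$ and apply Lemma~\ref{lem:separate}. So, leaving the link where it is, level $t$ meets $L_i$ at least twice and $L_j$ exactly twice. At level $t$ there is no upper disk along $L_i$, by the claim applied to that disk and $D_-$. There is no lower disk along $L_i$ either, by the claim applied to that disk and $D_+$. Thus level $t$ satisfies the lemma with $L'=L_i$.
\end{proof}

\subsection{Counting arcs}
Fix $P$, $L'$ and $m$ as in Lemma~\ref{lem:level}, and orient $P$. Since $\bdry Q$ is coherently oriented on $T_1$ and on $T_2$, it crosses any one component of $\bdry P\cap(T_1\cup T_2)$ always with the same sign. Call that component \emph{positive} or \emph{negative} accordingly. The two ends of an arc of intersection of oriented surfaces have opposite signs. Hence
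\begin{equation}\label{eq:sign}
\parbox{0.85\textwidth}{an arc of $P\cap Q$ with both ends on $T_1\cup T_2$ joins a positive component of $\bdry P$ to a negative one.}
\end{equation}

Let $\calE$ be the set of arcs of $P\cap Q$ with an end on $\bdry\nbhd(L')$. By \eqref{eq:sign}, each of them joins two different components of $\bdry P$. Number the components of $\bdry P$, starting with those on $T_1$, and direct each arc of $\calE$ from the smaller number to the larger. Arcs that are parallel in $P$ then point the same way in $P$.

The arcs of $\calE$ are essential in $Q$, so those in one parallelism class of $Q$ are the rungs of a band in $Q$. A \emph{family} consists of all the rungs of one band that point in a given direction.

\begin{lemma}\label{lem:count}
\textup{(a)} There are at most $C$ families.

\textup{(b)} A set of arcs of $P\cap Q$ with all ends on $T_1\cup T_2$, no two of them parallel in $P$, has at most $2(m+2g+b)$ members.
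\end{lemma}

\begin{proof}
Cut a surface $S$ along $N>0$ disjoint arcs, and let $\sigma(f)$ be the number of copies of these arcs in the boundary of a piece $f$. Then $\sum\sigma(f)=2N$ and $\sum\chi(f)=\chi(S)+N$. If the arcs are essential and pairwise non-parallel, and $S$ has no disk or annulus component, then every disk piece has $\sigma(f)\ge3$.

(a) If $Q$ is an annulus, every arc of $\calE$ is directed from $T_1$ to $T_2$ and there is one family. Otherwise cut $Q$ along one arc from each of the $N$ bands. Every piece has $\chi(f)\le\sigma(f)/3$. Summing gives $N\le-3\chi(Q)$, and each band carries at most two families.

(b) Cut $P$, which is connected and has at least four boundary components, along the $N$ given arcs. By \eqref{eq:sign} the arcs are essential, and each $\sigma(f)$ is even and positive. Let $k(f)$ be the number of components of $\bdry P\cap T_K$ in $f$. Then
\[
\chi(f)\le \sigma(f)/4-k(f)/2 .
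\]
Indeed, if $k(f)=0$, then either $\chi(f)\le0$ or $f$ is a disk with $\sigma(f)\ge4$. If $k(f)\ge1$, then $\chi(f)\le1-k(f)\le 1/2-k(f)/2$ and $\sigma(f)\ge2$. Summing gives $\chi(P)+N\le N/2-b$. Finally $-\chi(P)\le 2g+2b+m$ by Lemma~\ref{lem:level}(a).
\end{proof}

\begin{lemma}\label{lem:annulus}
Suppose that two arcs of one family have all their ends on $T_1\cup T_2$ and are parallel in $P$. Then $X$ contains an essential annulus joining $T_1$ to $T_2$ whose slope on each $T_i$ is neither that of $\bdry Q$ nor $\mu_i$.
\end{lemma}

\begin{proof}
The two arcs $e,e'$ cobound rectangles $D_P\subset P$ and $D_Q\subset Q$, and they point the same way in both. Let $u\subset\bdry P$ and $v\subset\bdry Q$ be the sides of these rectangles that run from the tail of $e$ to the tail of $e'$. Let $u'$ and $v'$ be the sides that run from the head of $e$ to the head of $e'$. The cycles $\gamma=v-u$ and $\gamma'=v'-u'$ lie on $T_1\cup T_2$, and $\gamma-\gamma'$ bounds $D_Q-D_P$ in $X$.

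Since $\bdry P$ and $\bdry Q$ meet minimally, we may give each $T_i$ a flat metric in which both are geodesic. Take coordinates on $H_1(T_i;\R)$ with the first axis along the oriented curves $\bdry Q\cap T_i$ and the second along $\mu_i$. The coordinates of $\gamma$ are the signed lengths of $v$ and $-u$, so both are non-zero. The same holds for $\gamma'$.

Exactly one of $v,v'$ follows the orientation of $\bdry Q$, because the oriented boundary of $D_Q$ traverses one of them forwards and the other backwards. So the first coordinates of $\gamma$ and $\gamma'$ have opposite signs. As these cycles are homologous in $X$, Lemma~\ref{lem:inject} shows that they lie on different tori. Thus $e$ and $e'$ run from $T_1$ to $T_2$.

If a third arc of $P\cap Q$ lies in both rectangles, then by \eqref{eq:sign} it joins $u$ to $u'$. It therefore runs from $T_1$ to $T_2$ and crosses $D_Q$ as well, and we may use it in place of $e'$. So we may assume that $D_P\cap D_Q$ consists of $e\cup e'$ and circles. Remove the circles by surgering $D_P$ along innermost disks of $D_Q$. Now $D_P\cup D_Q$ is a properly embedded annulus with boundary $\gamma\cup\gamma'$. Neither boundary curve lies along a coordinate axis, so the slopes are as required. The annulus is incompressible by Lemma~\ref{lem:inject}. It is neither $\bdry$--compressible nor $\bdry$--parallel, because it joins different components of $\bdry X$.
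\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homeomorphism $h_n$ carries $X$ to the exterior of $K^n\cup L$, and carries $Q$ to a surface catching $(\hatR,K^n)$. This surface has the same Euler characteristic and the same $\Delta_K$, and its slopes have distances $|q_1+np_1|$ and $|q_2-np_2|$ from $\mu_1$ and $\mu_2$. It therefore suffices to treat $n=0$.

Suppose that (1) and (2) fail. We may assume $\Delta>0$, so that Lemma~\ref{lem:level} applies. Each of the $m$ components of $\bdry P$ on $\bdry\nbhd(L')$ meets $\bdry Q$ at least $\Delta$ times, so $|\calE|\ge m\Delta/2$.

If the arcs of a family reach $T_K$, they all end on one component of $\bdry Q\cap T_K$, and there are at most $2b\Delta_K$ of them. In any other family no two arcs are parallel in $P$, by Lemma~\ref{lem:annulus}, and there are at most $2(m+2g+b)$ of them by Lemma~\ref{lem:count}(b). There are at most $C$ families, so
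\[
m\Delta/2\le 2C\max(b\Delta_K,\;m+2g+b).
\]
Since $m\ge2$, this gives $\Delta\le2C\max(b\Delta_K,\;b+2g+2)$, which is \eqref{eq:new}. Since $b\ge1$,
\[
\max(b\Delta_K,\;b+2g+2)\le3\bigl(2b\max(\Delta_K,1)+2g-1\bigr).
\]
As $6C=\max(-36\chi(Q),6)$, inequality \eqref{eq:old} follows.
\end{proof}

\section{The Untwisted Meridian and the Hopf Band}\label{sec:meridian}

This section concerns only the literal wording of \cite[Theorem~1.2]{bgl}, and nothing above depends on it. We use two published results.
\begin{itemize}
\item[(H).] If $\bdry M$ contains no sphere, then any sphere in $M$ that does not bound a ball can be isotoped to meet a given Heegaard surface in one circle \cite{scharlemann}.
\item[(S).] If $Y$ is a lens space or $S^1\times S^2$, then every Heegaard surface of $Y$ is isotopic to a given Heegaard torus or to a stabilization of it \cite{bo,waldhausen}.
\end{itemize}

\begin{lemma}\label{lem:hopf}
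Suppose that an annulus $A\subset X$ joins $T_1$ to $T_2$ and that one component of $\bdry A$ is $\mu_1$ or $\mu_2$. Then $\hatR$ is a Hopf band or is isotopic into $\hatF$.
\end{lemma}

\begin{proof}
We work in $M-\nbhd(L)$ and ignore $K$. The components of $\bdry A$ are homologous, so each has algebraic intersection number $\pm1$ with $R$. Arrange that each meets $\bdry R$ once. Then $A\cap R$ consists of a spanning arc and of circles that are trivial in both annuli. Remove the circles by surgery on $A$. A regular neighborhood of $A\cup R\cup T_1\cup T_2$ is now $T^2\times[0,1]$ with a ball removed. Adding $\nbhd(L)$ gives a once-punctured copy $Y_0\supset\hatR$ of a closed manifold $Y$, in which $T_1$ is a Heegaard torus and $L_1,L_2$ are the cores of its two sides. If $Y=S^3$, then $\hatR$ is a Hopf band.

Suppose that $Y\ne S^3$. An isotopy of $\hatR$ amounts to an isotopy of a framed knot, so by general position it can be made to avoid any finite set of small balls. In particular we may cap off the spheres of $\bdry M$. Then either $M=Y$, or (H) applies to $\bdry Y_0$. In both cases $\hatF$ is, up to isotopy, a Heegaard surface $\hatF_Y$ of $Y$ or the connected sum of such a surface with a Heegaard surface of the other summand. By Lemma~\ref{lem:separate}, $\hatR$ is isotopic in $Y$ into $T_1$, and hence by (S) into $\hatF_Y$. This isotopy can avoid the ball $Y-Y_0$, so $\hatR$ is isotopic into $\hatF$.
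\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:literal}]
Suppose that $\hatR$ is neither a Hopf band nor isotopic into $\hatF$, and that conclusion (3) of Theorem~\ref{thm:main} fails for some $n$. That theorem gives an essential annulus joining $T_1$ to $T_2$ whose slopes differ from those of $\bdry Q$. By Lemma~\ref{lem:hopf} they also differ from $\mu_1$ and $\mu_2$.

For the last assertion, let $\hatR$ be a Hopf band in $S^3$, let $\hatF$ be a sphere, and let $K$ be a small meridian circle of $L_1$. Since $L_1$ and $L_2$ are linked, $\hatR$ is not isotopic into $\hatF$. Here $X=\Sigma\times S^1$, where $\Sigma$ is a pair of pants with boundary circles $\bdry_1,\bdry_2,\bdry_K$. The fiber $S^1$ is $\mu_1$ on $T_1$ and a longitude on $T_2$, and $\bdry_K$ is a meridian of $K$. The classes of $\bdry_1$ and $\bdry_2$ are independent in $H_1(\Sigma)$, so an essential annulus joining $T_1$ to $T_2$ is bounded by fibers. In particular its slope on $T_1$ is $\mu_1$. Thus the first two alternatives fail.

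Let $Q_k\subset X$ be the graph of a map $\Sigma\to S^1$ with degrees $k,-k,0$ on $\bdry_1,\bdry_2,\bdry_K$. For large $k$ it catches $(\hatR,K)$, with $\chi(Q_k)=-1$ and $\Delta_K=0$. On each $T_i$, the distance from $\bdry Q_k$ to any fixed slope other than the fiber tends to infinity with $k$. The slope $h_2^{-1}(\mu_i)$ is not the fiber, since its distance from $\mu_i$ is $2$. Hence $\min(|q_1+2p_1|,|q_2-2p_2|)\to\infty$ as $k\to\infty$. The knot $K^2$ does not depend on $k$, so \eqref{eq:old} fails for $n=2$ once $k$ is large.
\end{proof}

\end{document}
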